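\documentclass[11pt,leqno]{article}
\usepackage{times,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[title]{appendix}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of Optimality for the Confidence Set\\ of the Essential Histogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The essential histogram is selected from a multiscale confidence set of distribution functions. Li, Munk, Sieling and Walther showed that, when all intervals are tested, every member of this set estimates interval probabilities within twice the optimal simultaneous error. Their proof rests on the Hungarian construction and a multiscale theorem for Brownian motion. We give a short, self-contained proof, with the same constants and remainder terms, that uses Ville's inequality instead. It applies to every distribution, continuous or not, and also yields the result on detection of features. For the sparse collection of intervals used in computation, we show that the statement requires two corrections, and we prove the corrected statement.
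\end{abstract}

\noindent\textbf{Keywords.} Empirical process; Histogram; Martingale; Multiscale testing; Optimal estimation.

\section{Introduction}

A histogram assigns a probability to every interval, and one would like all of these probabilities to be accurate at once. Among intervals of probability $p$, the largest standardized error of the empirical distribution is about $\{2\log(e/p)/n\}^{1/2}$. \citet{LMSW} construct a confidence set by inverting likelihood ratio tests on intervals, and display a member with as few bins as possible. The main justification of this procedure is their Theorem~2. It says that a fixed candidate whose error slightly exceeds the above benchmark is rejected, and that all candidates whose error slightly exceeds twice the benchmark are rejected simultaneously.

The difficulty in that theorem is to control the empirical distribution on all intervals, with the sharp constant and a bounded additive remainder. The original proof passes to a Brownian bridge by the Hungarian construction and then applies the multiscale theorem of \citet{DS}, which is proved by chaining. Boundedness of the critical values is a further input, taken from \citet{RW}.

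This paper replaces all three inputs by one finite sample inequality, Theorem~\ref{thm:scan}. The idea is to cut an interval at a point in its interior instead of approximating its endpoints. For a Poisson sample, the likelihood ratio of an interval containing a fixed point $x$ is a product of two independent martingales, one running left from $x$ and one running right. The logarithm of the supremum of each has at most a standard exponential tail. Hence the Chernoff bound $e^{-h}$ for one interval becomes $(1+h)e^{-h}$ for all intervals through $x$. Since $1/p$ points meet every interval of length greater than $p$ in $[0,1]$, a union bound gives the penalty $\{2\log(e/p)\}^{1/2}$. There is no approximation error to control. The optimality theorem then follows from the triangle inequality.

The statement of the theorem needs some care. \citet{LMSW} formulate it for a sparse collection of test intervals, prove it with all intervals in place of that collection, and refer to \citet{RW} for the passage between the two. In \S\ref{sec:prob} we prove the all-interval theorem in full. In \S\ref{sec:sparse} we show that the sparse version is false as printed. It becomes true if the extreme tails are excluded and the remainder is enlarged by a term of order $\log^{1/4}(e/p)$, and neither change can be omitted.

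Several ingredients of our proof are known. Slicing the range of scales and using one exponential tilt per slice is the peeling argument of \citet{GC} and \citet{Gar}, who treat sums with a fixed starting point. Splitting a two-sided likelihood ratio into independent halves is familiar from change-point estimation \citep{Hin}, and removing a Poisson sample size by monotonicity is a textbook device \citep[Chapter~5]{MU}. The closest earlier bound is Theorem~1 of \citet{RW} on the penalized scan over all intervals between order statistics. It too is proved by the Hungarian construction; their short union bound argument covers only the sparse collection. The classical oscillation inequalities \citep{Stute,MSW} avoid strong approximation, but round endpoints to a fine grid and bound the remainder separately; see \citet[Chapter~14]{SW}. None of these results is used below.

\section{The confidence set and its threshold}\label{sec:set}

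Let $X_1,\ldots,X_n$ be independent with distribution function $F$, and let $F_n$ be their empirical distribution function. We identify distribution functions with their measures. Intervals may be open, half-open or closed, and $|I|$ is the length of $I$. Put
\begin{gather*}
S_n(p,q)=\Bigl\{2nq\log\frac qp+2n(1-q)\log\frac{1-q}{1-p}\Bigr\}^{1/2},\\
\lam(p)=\Bigl(2\log\frac ep\Bigr)^{1/2},\qquad \ell(q)=\lam\bigl(q(1-q)\bigr).
\end{gather*}
Given a threshold $\kappa_n$, a distribution function $H$ \emph{passes the test on $I$} if
\[
S_n\bigl(H(I),F_n(I)\bigr)\ \le\ c_n(I):=\ell(F_n(I))+\kappa_n .
\]
For a collection $\cL$ of intervals, $C_n(\cL)$ is the set of all $H$ that pass the test on every $I\in\cL$. It has confidence level at least $1-\alpha$ if $\kappa_n$ is the $(1-\alpha)$-quantile of
\[
T_n(\cL)=\sup_{I\in\cL}\bigl\{S_n(F(I),F_n(I))-\ell(F_n(I))\bigr\}.
\]

We consider two collections. The first is
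\[
\cA=\{\text{intervals } I:\ n^{-1}\log n\le F_n(I)\le 2/3\}.
\]
Testing more intervals at the same threshold only shrinks the confidence set, so our bounds for $C_n(\cA)$ also hold when all intervals are tested. The second is the sparse collection $\cJ\subset\cA$ of \citet{Wal} and \citet{RW}. It is the union, over $2\le l\le l_{\max}=\lfloor\log_2(n/\log n)\rfloor$, of
\[
\cJ(l)=\bigl\{(X_{(j)},X_{(k)}]:\ j,k\in 1+d_l\mathbb{N}_0,\ m_l<k-j\le 2m_l\bigr\},
\]
where $m_l=n2^{-l}$ and $d_l=\lceil m_l/(6l^{1/2})\rceil$. If there are ties, indices $i$ with $X_{(i)}=X_{(i+1)}$ are omitted.

Throughout, we assume only that $\kappa_n$ is bounded above for large $n$, uniformly in $F$. The quantiles for both collections satisfy this assumption.

\begin{proposition}\label{prop:tight}
We have $\lim_{u\to\infty}\limsup_{n\to\infty}\sup_F\Pr_F\bigl(T_n(\cA)>u\bigr)=0$, and $T_n(\cJ)\le T_n(\cA)$.
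\end{proposition}

This also covers the threshold $\kappa_n^*(\alpha)$ that \citet{LMSW} use for tied data. That threshold is a quantile of $T_n(\cL)$ for a uniform sample, where $\cL$ consists of the intervals $(X_{(j)},X_{(k+1)})$ and $[X_{(j+1)},X_{(k)}]$, with $j,k$ as in $\cJ$ and $X_{(n+1)}=1$. Each of these contains $k-j$ observations, so $\cL\subset\cA$.

\section{Optimal estimation of interval probabilities}\label{sec:prob}

We first bound the error of $F_n$ itself, in terms of the Poisson divergence
\[
K(q,p)=q\log(q/p)-q+p\qquad(q\ge0,\ p>0).
\]

\begin{theorem}\label{thm:scan}
For $t\ge2$, let $E_t$ be the event that
\[
\bigl\{2nK(F_n(I),F(I))\bigr\}^{1/2}\le\lam(F(I))+2t\quad\text{for all intervals $I$ with } F(I)>0 .
\]
There is a universal constant $C$ such that $\Pr_F(E_t^c)\le Ce^{-t^2/2}$ for all $n$, $F$ and $t\ge2$.
\end{theorem}

The standardized error of $H$ at probability $p$ is
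\[
d_p(F,H)=\sup_{\text{intervals }I:\,F(I)=p}\frac{|H(I)-p|}{\{p(1-p)\}^{1/2}} .
\]
The next result is Theorem~2 of \citet{LMSW}, for the all-interval confidence set treated in their proof. No continuity of $F$ is assumed.

\begin{theorem}\label{thm:main}
Let $B_n\to\infty$ arbitrarily slowly, and put $\eps_n(p)=B_n\{\log(e/p)\}^{-1/2}$ and $P_n=(n^{-1}\log^2n,\,1/2)$. Then, uniformly in $F$ and in $p_n\in P_n$,
\[
\sup_{H:\ n^{1/2}d_{p_n}(F,H)>(1+\eps_n(p_n))\lam(p_n)}\Pr_F\bigl(H\in C_n(\cA)\bigr)\to0 .
\]
Moreover, uniformly in $F$,
\[
\Pr_F\Bigl(n^{1/2}d_p(F,H)>(2+\eps_n(p))\lam(p)\ \text{ for some } H\in C_n(\cA),\ p\in P_n\Bigr)\to0 .
\]
\end{theorem}

To bound the error on an interval $I$, the proof uses only the test on $I$. It therefore also applies to the relaxed confidence set in which a histogram is tested on the intervals where its density is constant, provided $d_p$ is restricted to those intervals.

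\section{Optimal detection of increases}\label{sec:features}

The same estimates give Theorem~5 of \citet{LMSW}, again in the all-interval setting of their proof. Write $\bar f(I)=F(I)/|I|$ and $\bar h(I)=H(I)/|I|$, and define
\begin{align*}
s_n(I)&=\frac{\lam(F(I))}{|I|}\Bigl\{\frac{F(I)(1-F(I))}{n}\Bigr\}^{1/2},\\
r_n(I)&=\frac{2c_n(I)}{|I|}\Bigl[\Bigl\{\frac{F_n(I)(1-F_n(I))}{n}\Bigr\}^{1/2}+\frac{c_n(I)}{2n}\Bigr].
\end{align*}
Here $r_n(I)$ is the radius of their confidence statement for $\bar f(I)$. Given $p_n\in P_n$, let $\cI_n(c)$ be the set of $F$ for which there are intervals $I_1<I_2$ with $n^{-1}\log^2n<F(I_i)\le p_n$ and
\[
\bar f(I_2)-\bar f(I_1)>c\,\{s_n(I_1)+s_n(I_2)\}.
\]

\begin{theorem}\label{thm:features}
Suppose that $\eps_n\lam(p_n)\to\infty$. With probability tending to one, uniformly in $F\in\cI_n(1+\eps_n)$, every $H$ that passes the tests on $I_1$ and $I_2$ has $\bar h(I_2)>\bar h(I_1)$. For $F\in\cI_n(3+\eps_n)$ the same holds with the conclusion $\bar h(I_2)-\bar h(I_1)>r_n(I_1)+r_n(I_2)$.
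\end{theorem}

Thus the histogram displays the increase in the first case, and certifies it as significant in the second.

\section{The sparse collection of intervals}\label{sec:sparse}

In this section $F$ is continuous. Two things prevent Theorem~\ref{thm:main} from carrying over unchanged to $C_n(\cJ)$. No member of $\cJ$ contains a point outside the range of the data, and a candidate can place extra mass in a narrow strip between grid points. To separate the two effects, let $d_p^\circ$ be defined as $d_p$, but using only intervals contained in
\[
Q_n=\{x:\ n^{-1}\log n\le F(x)\le 1-n^{-1}\log n\}.
\]

\begin{proposition}\label{prop:counter}
Let $F$ be uniform on $[0,1]$, let $\alpha>0$ be sufficiently small, and let $\kappa_n$ be the $(1-\alpha)$-quantile of $T_n(\cJ)$. Each of the following holds for some nonrandom sequences $H_n$ and $p_n\in P_n$ with $p_n\to0$ and $\liminf_n\Pr_F(H_n\in C_n(\cJ))\ge1/2$:
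\begin{itemize}
\item[(a)] $n^{1/2}d_{p_n}(F,H_n)/\lam(p_n)\to\infty$;
\item[(b)] $n^{1/2}d^\circ_{p_n}(F,H_n)\ge\lam(p_n)+c\lam(p_n)^{1/2}$ eventually, for a constant $c>0$.
\end{itemize}
\end{proposition}

By (a), both assertions of Theorem~\ref{thm:main} fail for $C_n(\cJ)$. By (b), the first fails even for $d_p^\circ$ if $B_n$ grows slowly. The leading constants $1$ and $2$ nevertheless survive.

\begin{proposition}\label{prop:sparse}
For continuous $F$, both assertions of Theorem~\ref{thm:main} hold for $C_n(\cJ)$ if $d_p$ is replaced by $d_p^\circ$ and $B_n$ by $B_n+C\lam(p)^{1/2}$. The constant $C$ depends only on the upper bound for $\kappa_n$.
\end{proposition}

By Proposition~\ref{prop:counter}(b), the order of the added term cannot be lowered in the first assertion. Appendix~\ref{app:main} contains the complete proofs for \S\S\ref{sec:set}--\ref{sec:features}. Appendix~\ref{app:sparse} is needed only for the present section.

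\begin{appendices}

\section{Proofs}\label{app:main}

We use Ville's inequality \citep{Ville}: a nonnegative right-continuous martingale that starts at $1$ ever exceeds $e^u$ with probability at most $e^{-u}$. We also need a standard quadratic bound.

\begin{lemma}\label{lem:quad}
Let $p\in(0,1]$, $q\in[0,1]$ and $M=\max(p,q)$. Then
\[
\frac{n(p-q)^2}{M}\le 2nK(q,p)\le S_n(p,q)^2\le\frac{2nK(q,p)}{1-M},
\]
the last inequality for $M<1$. If $\{2nK(q,p)\}^{1/2}\le c$, then $|p-q|\le c\{\min(p,q)/n\}^{1/2}+c^2/n$.
\end{lemma}

\begin{proof}
For the first claim, compare the integrands in
\[
K(q,p)=\int_q^p\frac{x-q}{x}\,dx,\qquad \frac{S_n(p,q)^2}{2n}=\int_q^p\frac{x-q}{x(1-x)}\,dx .
\]
For the second, solve $|p-q|^2\le(c^2/n)\{\min(p,q)+|p-q|\}$ for $|p-q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
Write $X_i=F^{-1}(U_i)$, with $U_1,U_2,\ldots$ independent and uniform. The preimage of an interval $I$ under the monotone map $F^{-1}$ is an interval of length $F(I)$. So we may assume that $F$ is uniform and consider only $I\subset[0,1]$. Let $\nu$ be an independent Poisson variable with mean $n$. Then $N(I)=\#\{i\le\nu:U_i\in I\}$ is a Poisson process of rate $n$. We first prove the theorem with $N/n$ in place of $F_n$.

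\emph{Intervals through a point.} For $z>0$, consider the additive interval function
\[
W_z(I)=N(I)\log z-n|I|(z-1).
\]
For fixed $x$, the processes $s\mapsto\exp W_z([x-s,x])$ and $s\mapsto\exp W_z([x,x+s])$ are independent martingales that almost surely start at $1$. By Ville's inequality, the supremum of the logarithm of each is stochastically smaller than a standard exponential variable. The sum of two independent such variables has tail $(1+h)e^{-h}$, so
\begin{equation}\label{eq:point}
\Pr\Bigl(\sup_{I\ni x}W_z(I)>h\Bigr)\le(1+h)e^{-h}\qquad(h>0).
\end{equation}
Intervals that are not closed are included, as increasing limits of closed ones.

\emph{Scales.} For $j\ge1$ put
\[
a_j=e^{1-\sqrt j},\qquad \lam_j=\lam(a_j)=2^{1/2}j^{1/4},\qquad h_j=(\lam_j+t)^2/2 .
\]
We have $(a_j/a_{j+1})^{1/2}\le e^{1/(4\sqrt j)}\le1+\lam_j^{-2}$. Also $(\lam_j+t)(1+\lam_j^{-2})\le\lam_j+2t$, because $\lam_j^2\ge2$ and $t\ge2$.

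Suppose that $I$ violates the asserted bound. Let $p=|I|\in(a_{j+1},a_j]$ and $y=N(I)/(np)$. Then
\[
npK(y,1)=nK(N(I)/n,p)>(\lam_j+2t)^2/2\ge h_ja_j/a_{j+1}\ge h_jp/a_{j+1}.
\]
Hence some $z$ strictly between $1$ and $y$ solves $K(z,1)=h_j/(na_{j+1})$. By strict convexity this equation has at most two roots, and they are nonrandom. As $(y-z)\log z>0$,
\[
W_z(I)=np(y\log z-z+1)>npK(z,1)>h_j .
\]
Moreover, $I$ contains one of the at most $1/a_{j+1}\le e^{\lam_j^2/2}$ multiples of $a_{j+1}$ in $(0,1]$. Apply \eqref{eq:point} to each root and each multiple, and use $1+h_j\le e^{\lam_j+t}$. The probability of a violation is at most
\[
2\sum_{j\ge1}e^{\lam_j^2/2+\lam_j+t-h_j}
=2e^{-t^2/2}\sum_{j\ge1}e^{1-(t-1)(\lam_j-1)}
\le2e^{-t^2/2}\sum_{j\ge1}e^{2-\lam_j},
\]
and the last series converges.

\emph{Fixed sample size.} The function $K(\cdot,p)$ decreases up to $p$ and increases afterwards. So a violation by $F_n$ with $F_n(I)>|I|$ is also a violation by $N/n$ if $\nu\ge n$, and one with $F_n(I)<|I|$ is a violation by $N/n$ if $\nu\le n$. These two events for $\nu$ are independent of $F_n$. Their probabilities are positive and tend to $1/2$, so passing from $N/n$ to $F_n$ costs only a universal factor.
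\end{proof}

In the rest of this appendix $t\ge2$ is fixed and $n\ge n_0(t)$, where $n_0(t)$ does not depend on $F$, $H$ or $I$. Note that $\lam(p)^2\le2\log n$ for $p\ge n^{-1}\log n$.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Work on $E_t$. Let $I\in\cA$, $p=F(I)$, $q=F_n(I)$ and $M=\max(p,q)$. The $U_i$ are almost surely distinct and $nq\ge2$, so $p>0$. If $y=\log(q/p)>1$, then
\[
2(y-1)\log n\le2nK(q,p)\le2\lam(p)^2+8t^2\le4\log n+4y+8t^2,
\]
which forces $y\le4$. Hence $p\ge e^{-4}M$ and $\lam(p)\le\lam(M)+2$. Lemma~\ref{lem:quad} now gives $|p-q|=o(1)$, so $M\le3/4$ and $(1-M)^{-1/2}\le\min(2,1+2M)$. Since $2M\lam(M)\le3$, the same lemma yields
\[
S_n(p,q)\le(1-M)^{-1/2}\{\lam(M)+2+2t\}\le\lam(M)+4t+7\le\ell(q)+4t+7 .
\]
Thus $T_n(\cA)\le4t+7$ on $E_t$. The second claim holds because $\cJ\subset\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t$ so large that $\kappa_n\le t$ eventually, and work on $E_t$. Let $I$ be an interval with $p=F(I)\in P_n$, and write $q=F_n(I)$, $\lam=\lam(p)$ and $\sigma=(p/n)^{1/2}$. We have $(\lam+2t+3)^2\le3\log n$ and $n^{-1}\log n\le\sigma\le p/\log n$. So Lemma~\ref{lem:quad} gives
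\begin{equation}\label{eq:F}
|q-p|\le(\lam+2t+3)\sigma\le2p(\log n)^{-1/2}.
\end{equation}
In particular $I\in\cA$ and $q(1-q)\ge p/e$, whence $c_n(I)\le\lam+t+1$. Also $(q/p)^{1/2}\le1+(\log n)^{-1/2}$. If $H$ passes the test on $I$, Lemma~\ref{lem:quad} therefore gives
\begin{equation}\label{eq:H}
|H(I)-q|\le c_n(I)(q/n)^{1/2}+c_n(I)^2/n\le(\lam+t+6)\sigma .
\end{equation}
Add \eqref{eq:F} and \eqref{eq:H}, and use that $(1-p)^{-1/2}\le1+p$ and $p\lam\le1$ for $p\le1/2$. On $E_t$ we obtain
\[
n^{1/2}d_p(F,H)\le2\lam(p)+5t+16\qquad\text{for all } H\in C_n(\cA),\ p\in P_n .
\]
Since $\eps_n(p)\lam(p)=2^{1/2}B_n\to\infty$, the probability in the second assertion is eventually at most $Ce^{-t^2/2}$. Now let $t\to\infty$.

For a nonrandom $I$, Chebyshev's inequality gives $|q-p|\le t\sigma$ outside an event of probability $t^{-2}$. Add this to \eqref{eq:H} in place of \eqref{eq:F}. With probability at least $1-Ce^{-t^2/2}-t^{-2}$, every $H$ that passes the test on $I$ then satisfies
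\begin{equation}\label{eq:fixed}
\frac{n^{1/2}|H(I)-p|}{\{p(1-p)\}^{1/2}}\le(1+p)(\lam+2t+6)\le\lam+3t+10 .
\end{equation}
Once $2^{1/2}B_n\ge3t+10$, each $H$ in the first assertion violates \eqref{eq:fixed} on some nonrandom interval with $F(I)=p_n$. Hence $\Pr_F(H\in C_n(\cA))\le Ce^{-t^2/2}+t^{-2}$, and we again let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:features}]
Put $\delta_n=(3t+10)/\lam(p_n)=o(\eps_n)$. Apply \eqref{eq:H} and \eqref{eq:fixed} to $I_1$ and $I_2$. With probability at least $1-Ce^{-t^2/2}-2t^{-2}$, whenever $H$ passes both tests,
\[
|\bar h(I_i)-\bar f(I_i)|\le(1+\delta_n)s_n(I_i),\qquad r_n(I_i)\le2(1+\delta_n)s_n(I_i)\qquad(i=1,2).
\]
For $F\in\cI_n(c)$ this gives $\bar h(I_2)-\bar h(I_1)>(c-1-\delta_n)\{s_n(I_1)+s_n(I_2)\}$. Both conclusions follow once $3\delta_n\le\eps_n$. Finally let $t\to\infty$.
\end{proof}

\section{Proofs for the sparse collection}\label{app:sparse}

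Here $n$ is large, and the constant $C$ may change from line to line.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Abbreviate $S(H,J)=S_n(H(J),F_n(J))$. For a member $J$ of a fixed level of $\cJ$, asymptotic normality of sample quantiles shows that $S(F,J)$ converges in law to $|\mathcal N(0,1)|$. Hence $\liminf_n\kappa_n\to\infty$ as $\alpha\to0$. So it suffices to construct $H_n$ such that, with probability at least $1/2$,
\begin{equation}\label{eq:accept}
S(H_n,J)\le\ell(F_n(J))+C_0
\end{equation}
for all $J\in\cJ$, where $C_0$ is a universal constant.

Fix $t$ with $\Pr(E_t)\ge0.9$. By the proof of Proposition~\ref{prop:tight}, on $E_t$ every $J\in\cJ$ has $S(F,J)\le\ell(F_n(J))+4t+7$ and $e^{-4}F_n(J)\le|J|\le3/4$. Lemma~\ref{lem:quad} gives
\[
\Bigl|\frac{\partial S_n(h,q)}{\partial h}\Bigr|=\frac{n|h-q|}{h(1-h)S_n(h,q)}\le\frac{\{n\max(h,q)\}^{1/2}}{h(1-h)}\qquad(h\ne q).
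\]
Therefore, if $H_n(J)/|J|\to1$ uniformly in $J$, then on $E_t$
\[
S(H_n,J)\le S(F,J)+Cg(J),\qquad\text{where } g(J)=(n/|J|)^{1/2}\bigl|H_n(J)-|J|\bigr| .
\]
This proves \eqref{eq:accept} for all $J$ with $g(J)\le1$.

(a) Let $H_n$ be uniform on $[-n^{-1/2},1]$. Then $g(J)\le1$ for all $J\in\cJ$. For any $p_n\to0$ in $P_n$, the interval $[-n^{-1/2},p_n]$ shows that $n^{1/2}d_{p_n}(F,H_n)\ge(1+o(1))p_n^{-1/2}$.

(b) Fix a large $l$, put $p=2^{-l}$ and $\lam=\lam(p)$, and let $n\to\infty$. The endpoints at a fixed level $i$ converge in probability to multiples of $2^{-i}/(6i^{1/2})$. For $|i-l|\le2$ this spacing is of order $p/\lam$. Put $v=\eta p/\lam$, with a small universal $\eta>0$. Then some $x\in[1/3,2/3]$ has distance more than $2v$ from all five of these grids.

Let $G$ be the sum of two tent functions centred at $x$. The wide one has half-width $p$ and height $(\lam-\lam^{1/4})p^{1/2}$. The narrow one has half-width $v$ and height $\lam v^{1/2}/4$. For large $n$, $H_n=F+n^{-1/2}G$ is a distribution function, and its density tends uniformly to $1$ on $[0,1]$. The interval $[x-p,x]$ gives
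\[
n^{1/2}d_p^\circ(F,H_n)\ge\lam-\lam^{1/4}+(\eta\lam)^{1/2}/4\ge\lam+(\eta\lam)^{1/2}/8 .
\]

A tent of half-width $s$ and height $bs^{1/2}$ contributes at most $b\min(|J|/s,s/|J|)^{1/2}$ to $g(J)$. With probability tending to one, every $J\in\cJ$ with $|J|\in[p/2,2p]$ belongs to one of the five levels above, so the narrow tent contributes nothing to it. For all other $J$ we have $g(J)\le(2^{-1/2}+1/4)\lam$. In both cases $g(J)\le\lam-\lam^{1/4}$.

Furthermore, $g(J)>1$ requires that $p\lam^{-4}\le|J|\le p\lam^4$ and that $J$ has an endpoint within $p$ of $x$. This leaves $O(\log\lam)$ levels, $O(\lam^5)$ such endpoints per level, and $O(\lam)$ intervals per endpoint. So, with probability tending to one, these $J$ are indexed by a nonrandom set of at most $\lam^7$ pairs $(j,k)$. With probability at least $1-2\lam^7\exp(-\lam^{1/2}/2)-o(1)\ge0.9$, all of them have $S(F,J)\le\lam^{1/4}$. For these finitely many intervals, a Taylor expansion gives
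\[
S(H_n,J)\le S(F,J)+g(J)(1-|J|)^{-1/2}+o_{\Pr}(1)\le\lam+1+o_{\Pr}(1),
\]
while $\ell(F_n(J))\ge\lam(2p\lam^4)\ge\lam-1$ with probability tending to one. Thus \eqref{eq:accept} eventually holds on all of $\cJ$ with probability at least $3/4$, and $C_0$ does not depend on $l$. Finally let $l=l_n\to\infty$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
The union of the members of $\cJ(l_{\max})$ is an interval $R=(X_{(1)},X_{(k^*)}]$ with $n-k^*\le d_{l_{\max}}=O(\log^{1/2}n)$. The mean of $F(R^c)$ is $O(n^{-1}\log^{1/2}n)$, so $\Pr_F(Q_n\subset R)\to1$ uniformly in $F$, by Markov's inequality. It remains to find a substitute for \eqref{eq:H} on intervals inside $R$.

Fix $H\in C_n(\cJ)$. Let $w(q)=\lam(q)(q/n)^{1/2}$, which is increasing on $(0,1]$, and let
\[
D(q)=\sup\bigl\{|H(I)-F_n(I)|:\ I\subset R\text{ an interval},\ F_n(I)\le q\bigr\}.
\]
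By Lemma~\ref{lem:quad}, each $J\in\cJ$ with $F_n(J)\le q$ satisfies
\begin{equation}\label{eq:J}
|H(J)-F_n(J)|\le w(q)+C(q/n)^{1/2}+Cn^{-1}\log n .
\end{equation}
An interval in $R$ with at most $8\log n$ observations is covered by a bounded number of members of $\cJ(l_{\max})$. Each of them has $H$-measure $O(n^{-1}\log n)$ by \eqref{eq:J}. Hence $D(8n^{-1}\log n)\le Cn^{-1}\log n$.

Now let $I\subset R$ contain $m$ observations, where $8\log n<m\le2n/3$. Choose $l\in[2,l_{\max}]$ with
\[
m_l+2d_l<m\le m_{l-1}+2d_{l-1}.
\]
Among the indices in $1+d_l\mathbb N_0$ whose order statistics lie in $I$, let $j$ be the first, and let $k$ be the last with $k\le j+2m_l$. Then $k-j>\min(m-2d_l,2m_l-d_l)\ge m_l$, so $J=(X_{(j)},X_{(k)}]\in\cJ(l)$. The set $I\setminus J$ consists of at most two intervals, containing at most $3d_{l-1}\le Cm/\lam(m/n)$ observations. With \eqref{eq:J}, this shows that for $n^{-1}\log n\le q\le2/3$,
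\begin{equation}\label{eq:rec}
D(q)\le w(q)+C(q/n)^{1/2}+Cn^{-1}\log n+2D\bigl(Cq/\lam(q)\bigr).
\end{equation}

Choose a constant $q_0\in(0,2/3)$ such that $Cq/\lam(q)\le q/8$ and $2w(q/8)\le0.9\,w(q)$ for $q\le q_0$. For $8n^{-1}\log n\le q\le q_0$, inequality \eqref{eq:rec} gives
\[
D(q)/w(q)\le C+0.9\,D(q/8)/w(q/8).
\]
The ratio $D/w$ is bounded on $[n^{-1}\log n,\,8n^{-1}\log n]$, and hence by induction on $[n^{-1}\log n,\,q_0]$. Cutting an interval into pieces shows that multiplying an argument $q\ge n^{-1}\log n$ by a constant increases $D(q)$ by at most a constant factor. So $D\le Cw$ on $[n^{-1}\log n,\,1]$.

For $(2n)^{-1}\log^2n\le q\le2/3$, the last term in \eqref{eq:rec} is therefore at most $Cw(q/\lam(q))\le C\{\lam(q)q/n\}^{1/2}$, and
\[
D(q)\le\{\lam(q)+C\lam(q)^{1/2}\}(q/n)^{1/2}.
\]
Combine this with \eqref{eq:F}. On $E_t$, every interval $I\subset R$ with $p=F(I)\in P_n$ satisfies
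\[
|H(I)-F_n(I)|\le\{\lam(p)+C\lam(p)^{1/2}\}(p/n)^{1/2}.
\]
The proof of Theorem~\ref{thm:main} now applies with this bound in place of \eqref{eq:H}.
\end{proof}

\end{appendices}

\end{document}
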